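# BETTI NUMBERS OF DGA RESOLUTIONS: AN ELEMENTARY PROOF

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Katthän proved that the Betti vectors of squarefree monomial ideals with a minimal DGA resolution are exactly the $f$-vectors of simplicial cones. We give a short proof which needs only linear algebra, the Taylor resolution and the comparison theorem for resolutions. In one direction the cone indexes a greedily chosen basis. In the other, the resolution is written down inside the exterior face ring of the cone.

We also give a brief proof that Katthän's strongly generic ideal has no minimal DGA resolution.

## INTRODUCTION

Let $I$ be a squarefree monomial ideal in a polynomial ring $S$, and let $\mathbb F$ be the minimal free resolution of $S/I$. Buchsbaum and Eisenbud [BE77] observed that a differential graded algebra (DGA) structure on a minimal resolution restricts its ranks. For multigraded structures on $\mathbb F$, Katthän [Kat19, Theorem 4.1] found the exact restriction: the possible Betti vectors are the $f$-vectors of cones. Our purpose is to simplify the proof of this theorem. There are two questions to answer.

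(1) Why does a DGA structure give rise to a cone?

(2) Why does every cone arise?

For the first question, [Kat19] shows by induction on both the homological degree and the multidegree that $\mathbb F$ is essentially generated in degree one. It then shows that, over the fraction field, the subalgebra of cycles is also generated in degree one. Finally, it applies a theorem of Aramova, Herzog and Hibi [AHH97] to that subalgebra. We replace the induction by the fact that a comparison map to a minimal resolution is surjective. This gives a spanning set of products, and a greedy choice among them is already indexed by a cone. Such greedy bases are familiar from algebraic shifting [Kal85, BK88] and from initial ideals [AHH97].

For the second question, [Kat19] uses the realization of lattices as lcm lattices, polarization, an acyclicity criterion for the Scarf complex, and discrete Morse theory. We need none of these. We construct the resolution as a subalgebra of an explicit DGA, so the algebra axioms are inherited, and the multiplication itself proves exactness. Up to a common factor, our ideal is a nearly Scarf ideal of Peeva and Velasco [PV11].

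Both answers come from rescaling the generators of homological degree one so that their boundary is $1$. From [Kat19] we keep the idea of taking the squarefree part of an element, which we justify where it is used. Later work has extended Katthän's methods: VandeBogert [Van21] builds on the generation statement, and Buchanan, Chau and Mermin [BCM26] develop the Morse-theoretic construction. We know of no earlier proof of the characterization other than the original one.

Section 1 fixes notation, and Section 2 proves the characterization. Section 3, which is independent of Section 2, treats the counterexample [Kat19, Theorem 5.1] in the stronger form due to Nelson [Nel26].

## 1. Preliminaries and notation

Fix any field $\Bbbk$. By $S$ we denote a polynomial ring over $\Bbbk$ with its fine grading, and by $\mathfrak m$ the ideal of the variables. Multidegrees are written as monomials. The ideal $I\subset S$ is always nonzero and proper. The $f$-vector of a simplicial complex is $(f_0,f_1,\dots)$, where $f_i$ counts the faces with $i$ elements, so $f_0=1$. A complex $\Delta$ is a *cone with apex* $0$ if $W\in\Delta$ implies $W\cup\{0\}\in\Delta$.

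### 1.1. DGA structures

A DGA is a complex with a unital, associative, graded-commutative product that adds homological degrees and satisfies $\partial(ab)=(\partial a)b+(-1)^{|a|}a\,\partial b$. As in [Kat19], a DGA structure on $\mathbb F$ is $S$-bilinear, extends the product on $\mathbb F_0=S$, and respects the multigrading.

Given elements $u_0,\dots,u_r$ of homological degree one and a set $W=\{i_1<\dots<i_s\}$, put $u_W:=u_{i_1}\cdots u_{i_s}$, with $u_\emptyset=1$. If $\partial u_i=1$ for all $i$, then the Leibniz rule gives
$$\partial u_W=\sum_{j=1}^s(-1)^{j-1}u_{W\setminus\{i_j\}}.\tag{1}$$

### 1.2. The Taylor resolution

For monomials $m_0,\dots,m_r$ generating $I$, put $m_W:=\operatorname{lcm}(m_i:i\in W)$. The Taylor complex $\mathbb T$ has a basis element $\mathbf g_W$ of homological degree $\#W$ and multidegree $m_W$ for each $W\subseteq\{0,\dots,r\}$, and
$$\partial\mathbf g_W=\sum_{j=1}^s(-1)^{j-1}\frac{m_W}{m_{W\setminus\{i_j\}}}\,\mathbf g_{W\setminus\{i_j\}}.\tag{2}$$
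It is a free resolution of $S/I$, see [MS05].

A *comparison map* is a multigraded chain map between free resolutions of $S/I$ which is the identity of $S$ in homological degree zero. Such maps exist and are unique up to homotopy. We recall a standard consequence:

$(*)$ *Every comparison map $\varphi:\mathbb T\to\mathbb F$ to the minimal resolution is surjective.*

Indeed, take a comparison map $\psi:\mathbb F\to\mathbb T$. Then $\varphi\psi-\mathrm{id}=\partial h+h\partial$ has image in $\mathfrak m\mathbb F$, so $\varphi\psi$ is surjective by the graded Nakayama lemma.

## 2. Betti numbers

The following is the characterization [Kat19, Theorem 4.1].

**Theorem 2.1.** *For a finite sequence $f=(1,f_1,f_2,\dots)$ of natural numbers, the following are equivalent.*

*(1) There is a squarefree monomial ideal $I$ in some polynomial ring $S$ such that the minimal free resolution of $S/I$ has a DGA structure and $\beta_i^S(S/I)=f_i$ for all $i$.*

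*(2) Some simplicial cone has $f$-vector $f$.*

The cone will come from a lemma of linear algebra.

**Lemma 2.2.** *Let $A\ne0$ be a DGA over a field, and let $u_0,\dots,u_r\in A_1$ satisfy $\partial u_i=1$ and $u_i^2=0$. If the products $u_W$ span $A$, then there is a cone $\Delta$ such that the $u_W$ with $W\in\Delta$ form a basis of $A$.*

*Proof.* Number the subsets of $\{0,\dots,r\}$ by $\omega(W):=\sum_{i\in W}2^i$. Let $L_t$ be the span of the $u_V$ with $\omega(V)<t$, and put
$$\Delta:=\{W: u_W\notin L_{\omega(W)}\}.$$
We have kept exactly the products that are not combinations of earlier ones, so these form a basis. Also $\emptyset\in\Delta$. Since the $u_i$ anticommute and square to zero, and by (1), we have
$$u_iL_t\subseteq L_{t+2^i}\qquad\text{and}\qquad\partial L_t\subseteq L_{t-1}.$$

If $W\notin\Delta$ and $i\notin W$, then the first inclusion gives $W\cup\{i\}\notin\Delta$. So $\Delta$ is a simplicial complex.

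If $0\notin W$ and $W\cup\{0\}\notin\Delta$, then the second inclusion gives $\partial u_{W\cup\{0\}}\in L_{\omega(W)}$. By (1), this boundary is $u_W$ plus terms in which an element of $W$ has been replaced by $0$. Those terms lie in $L_{\omega(W)}$, hence so does $u_W$, and $W\notin\Delta$. So $\Delta$ is a cone with apex $0$. $\square$

*Proof of Theorem 2.1.* (1) $\Rightarrow$ (2). Let $m_0,\dots,m_r$ be the minimal generators of $I$, and choose $e_i\in\mathbb F_1$ of multidegree $m_i$ with $\partial e_i=m_i$. Let $Q$ be the fraction field of $S$. In the DGA $A:=\mathbb F\otimes_SQ\supseteq\mathbb F$, the elements $u_i:=e_i/m_i$ satisfy $\partial u_i=1$.

By $(*)$, the module $\mathbb F$ is generated in squarefree multidegrees. A squarefree monomial dividing a monomial $\mu$ also divides its radical $\sqrt\mu$. Hence every element of $\mathbb F$ of multidegree $\mu$ is divisible in $\mathbb F$ by $\mu/\sqrt\mu$. Applying this to the products $e_W$ and $e_i^2$ gives
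$$m_Wu_W\in\mathbb F\qquad\text{and}\qquad m_iu_i^2\in\mathbb F.$$
By formulas (1) and (2),
$$\varphi:\mathbb T\to\mathbb F,\qquad\mathbf g_W\mapsto m_Wu_W$$
is a comparison map. It is surjective by $(*)$, so the $u_W$ span $A$ over $Q$.

Moreover $u_i^2=0$, even in characteristic two. Indeed, $m_iu_i^2\in\mathbb F_2$ has multidegree $m_i$. As $m_i$ is a minimal generator, $\mathbb T_2$ vanishes in this multidegree, and hence so does $\mathbb F_2$.

Lemma 2.2 now gives a cone which has $\dim_QA_i=\beta_i^S(S/I)$ faces with $i$ elements, for every $i$.

(2) $\Rightarrow$ (1). Let $\Delta$ be a cone with vertices $0,\dots,r$, apex $0$ and $f$-vector $f$. Let $A$ be its exterior face ring, that is, the exterior algebra over $\Bbbk$ on $z_0,\dots,z_r$ modulo the $z_W$ with $W\notin\Delta$. The rules $\partial z_0=1$ and $\partial z_i=0$ for $i>0$ make $A$ a DGA, because $W\notin\Delta$ implies $W\setminus\{0\}\notin\Delta$. Put
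$$u_0:=z_0,\qquad u_i:=z_0+z_i\quad(i>0),$$
so that $\partial u_i=1$ for all $i$. We have $u_W=z_W$ if $0\in W$, and $u_W\equiv z_W\pmod{z_0A}$ otherwise. Hence the $u_W$ with $W\in\Delta$ form a basis of $A$.

Let $S:=\Bbbk[x_G:G\in\Delta]$, including a variable for the empty face. Let $I$ be generated by the squarefree monomials $m_0,\dots,m_r$, where
$$m_i:=\prod_{G\in\Delta,\ i\notin G}x_G,\qquad\text{so that}\qquad m_W=\prod_{G\in\Delta,\ W\not\subseteq G}x_G.$$
Give the DGA $S\otimes_\Bbbk A$ the multigrading coming from $S$, and define
$$\mathbb F:=\bigoplus_{W\in\Delta}S\,m_Wu_W\ \subseteq\ S\otimes_\Bbbk A.$$
Thus $\mathbb F_0=S$, and $\mathbb F_i$ is free of rank $f_i$. If $W\notin\Delta$, then $m_W$ is the product of all the variables, and therefore $m_WA\subseteq\mathbb F$. So $\mathbb F$ contains $m_Wu_W$ for *every* $W$. It remains to check three properties.

*$\mathbb F$ is a sub-DGA.* It is closed under $\partial$ by formula (1). It is closed under products, because $(m_Vu_V)(m_Wu_W)$ is an $S$-multiple of $m_{V\cup W}u_{V\cup W}$.

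*$\mathbb F$ resolves $S/I$.* Its component of multidegree $\mu$ is $\mu B$, where $B\subseteq A$ is the $\Bbbk$-subalgebra generated by the $u_i$ with $m_i\mid\mu$. If $\mu\notin I$, then $B=\Bbbk$. If $\mu\in I$, then $B$ contains some $u_i$, and every cycle $c\in B$ is the boundary $\partial(u_ic)$.

*$\mathbb F$ is minimal.* For $i\in W\in\Delta$, the entry $\pm m_W/m_{W\setminus\{i\}}$ of the differential is divisible by the variable $x_{W\setminus\{i\}}$. $\square$

**Remark 2.3.** The usual product on $\mathbb T$ is $\mathbf g_V\mathbf g_W=\pm(m_Vm_W/m_{V\cup W})\mathbf g_{V\cup W}$ for disjoint $V,W$, with the sign of the exterior algebra, and zero otherwise. The surjection $\varphi$ above preserves this product. So the first half of the proof also gives the structure theorem [Kat19, Theorem 3.6]: a minimal DGA resolution of a squarefree monomial ideal is a quotient of $\mathbb T$ by a DG-ideal.

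We illustrate the construction with the smallest cone that is not a simplex.

**Example 2.4.** Let $\Delta$ have facets $\{0,1\}$ and $\{0,2\}$. The relation $z_1z_2=0$ reads $u_1u_2=u_0u_2-u_0u_1$. Writing $\mathbf g_W$ for $m_Wu_W$, we obtain a resolution with Betti vector $(1,3,2)$ in which
$$\mathbf g_1\mathbf g_2=x_\emptyset x_0\,(x_{02}\,\mathbf g_{02}-x_{01}\,\mathbf g_{01}).$$

## 3. A strongly generic ideal

Katthän [Kat19, Theorem 5.1] proved the next theorem for graded-commutative products that respect the standard grading. Nelson [Nel26, Theorem A] removed both hypotheses. He reduces modulo $\langle x,w\rangle$ and uses Nakayama's lemma to force a nonzero associator at the triple considered by Katthän. The proof below has the same outline, so we claim neither the statement nor that strategy as new. We include it because it needs no reference multiplication, no homotopy between products, and no formula for $\mathbb F$ beyond homological degree two.

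**Theorem 3.1.** *Let $I=\langle x^2,xy,y^2z^2,zw,w^2\rangle\subset S=\Bbbk[x,y,z,w]$, and let $\mathbb F$ be the minimal free resolution of $S/I$. No chain map $\mathbb F\otimes_S\mathbb F\to\mathbb F$ is an associative product with unit $1\in\mathbb F_0$.*

*Proof.* Call the generators $a,b,c,d,e$, in the given order. The Taylor syzygies of the pairs $ac$ and $ce$ are redundant, since $b\mid\operatorname{lcm}(a,c)$ and $d\mid\operatorname{lcm}(c,e)$. The other eight have pairwise incomparable multidegrees. So $\mathbb F_2$ has the basis
$$\mathbf g_{ab},\ \mathbf g_{bc},\ \mathbf g_{cd},\ \mathbf g_{de},\qquad\mathbf g_{ad},\ \mathbf g_{ae},\ \mathbf g_{bd},\ \mathbf g_{be},$$
with differential (2). Put $\mathbf g_{ji}:=-\mathbf g_{ij}$ and $\mathbf g_{ii}:=0$.

Suppose that a product as in the statement exists. For $i,j\in\{a,b,d,e\}$, the element $\mathbf g_i\mathbf g_j-\gcd(i,j)\mathbf g_{ij}$ is a cycle, and hence a boundary.

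From now on we work in $\overline{\mathbb F}:=\mathbb F/\langle x,w\rangle\mathbb F$, which is free over $\Bbbk[y,z]$. Among the basis elements of homological degree one or two, those with nonzero boundary are given by
$$\partial\mathbf g_c=y^2z^2,\quad\partial\mathbf g_{ab}=-y\mathbf g_a,\quad\partial\mathbf g_{bc}=-yz^2\mathbf g_b,\quad\partial\mathbf g_{cd}=y^2z\mathbf g_d,\quad\partial\mathbf g_{de}=z\mathbf g_e.$$
So the module $Z$ of cycles in $\overline{\mathbb F}_2$ has the basis $\mathbf g_{ad},\mathbf g_{ae},\mathbf g_{bd},\mathbf g_{be}$. By minimality, $B:=\partial\overline{\mathbb F}_3$ lies in $Z\cap\mathfrak m\overline{\mathbb F}=\mathfrak mZ$. For $i,j\in\{a,b,d,e\}$ we have, modulo $B$,
$$\mathbf g_i\mathbf g_j\equiv-\mathbf g_j\mathbf g_i\equiv\begin{cases}0&\text{if } i,j\in\{a,b\}\text{ or }i,j\in\{d,e\},\\ \mathbf g_{ij}&\text{otherwise.}\end{cases}\tag{3}$$

Let $V$ be the span of $\mathbf g_a,\mathbf g_b,\mathbf g_d,\mathbf g_e$. In a product of three of these elements, two indices lie in the same pair $\{a,b\}$ or $\{d,e\}$. By (3) we may move them next to each other modulo $BV+VB$, so $V^3\subseteq BV+VB$. Also $Z\subseteq V^2+B$ by (3). Therefore
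$$ZV+VZ\subseteq BV+VB\subseteq\mathfrak m(ZV+VZ).$$
Since $\bigcap_k\mathfrak m^k\overline{\mathbb F}=0$, it follows that $ZV=VZ=0$.

By the Leibniz rule, $\mathbf g_a\mathbf g_c-yz^2\mathbf g_{ab}$ and $\mathbf g_c\mathbf g_e-y^2z\mathbf g_{de}$ lie in $Z$. Hence
$$yz^2\,\mathbf g_{ab}\mathbf g_e=\mathbf g_a\mathbf g_c\mathbf g_e=y^2z\,\mathbf g_a\mathbf g_{de}.$$
By freeness, $\mathbf g_{ab}\mathbf g_e=yh$ for some $h\in\overline{\mathbb F}_3$. Taking boundaries and cancelling $y$ gives $\mathbf g_a\mathbf g_e=-\partial h\in B$. By (3), the basis element $\mathbf g_{ae}$ then lies in $B\subseteq\mathfrak mZ$, a contradiction. $\square$
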